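# Sharp smoothing by compactly supported distributions in unitary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manchon proved that $\pi(\varphi)$ is a smoothing operator when the compactly supported distribution $\varphi$ is microlocally smooth on the opposite of the wave front set of the unitary representation $\pi$. We prove a sharp finite-regularity version, for all Lie groups and all unitary representations: $\pi(\varphi)$ gains the Sobolev regularity of $\varphi$ plus a quarter of the dimension of the relevant coadjoint orbit. We also prove a converse, and Gevrey and analytic versions. The latter rest on the equality of the smooth and analytic wave front sets of every unitary representation. Finally, we compute this set for all unitary representations of exponential groups and for new classes of induced representations.

## 1. Introduction

### 1.1. Notation

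Let $G$ be a second countable Lie group of dimension $n\ge1$, with left Haar measure $dg$. Fix a Euclidean norm on $\mathfrak g$, with orthonormal basis $X_1,\dots,X_n$ and open balls $B_r$ about $0$. Identify $T^*G$ with $G\times\mathfrak g^*$ by left translation. Our Fourier transform is $\hat f(\theta)=\int f(X)e^{-i\theta(X)}dX$, and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

Write $g\eta$ for the coadjoint action and $d(\eta)$ for the dimension of the orbit $G\eta$. Call $\eta$ *regular* if $d(\eta)$ takes its maximal value $d_{\max}$.

Let $\pi$ be a unitary representation on a separable Hilbert space $\mathcal H\neq0$, with smooth vectors $\mathcal H^\infty$. Put
$$P(X)=-i\,d\pi(X),\quad P_j=P(X_j),\quad \Lambda=\Big(1+\sum P_j^2\Big)^{1/2},\quad c_{u,v}(g)=\langle\pi(g)u,v\rangle .$$
We use three standard facts [Ne, Go]. First, $\mathcal H^\infty=\bigcap_k\operatorname{Dom}\Lambda^k$. Second, $\|\Lambda^ku\|$ is equivalent to the sum of the norms $\|P_{j_1}\cdots P_{j_l}u\|$ with $l\le k$. Third, $\pi(g)$ is bounded for each norm $\|\Lambda^t\cdot\|$, $t\in\mathbb R$.

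For $\varphi\in\mathcal E'(G)$, the operator $\pi(\varphi)$ on $\mathcal H^\infty$ is defined by $\langle\pi(\varphi)u,v\rangle=\varphi(c_{u,v})$. It *gains $s$ derivatives* if $\Lambda^{t+s}\pi(\varphi)\Lambda^{-t}$ is bounded for every real $t$.

Howe's wave front set $WF(\pi)$ is the closure in $\mathfrak g^*\setminus0$ of $\bigcup_{u,v\in\mathcal H}WF_e(c_{u,v})$; see [Ho] and [HHO, Prop. 2.4]. The singular spectrum $SS(\pi)\supset WF(\pi)$ is defined in the same way from analytic wave front sets. The asymptotic cone of $S\subset\mathfrak g^*$ is
$$AC(S)=\{\xi\ne0:\ \liminf_{t\to\infty}t^{-1}\operatorname{dist}(t\xi,S)=0\}.$$

### 1.2. Previously known results

Manchon's main theorem [M1, Théorème III.7] says that if
$$WF(\varphi)\cap\big(G\times -WF(\pi)\big)=\emptyset, \tag{1}$$
then $\pi(\varphi)$ maps $\mathcal H$ into $\mathcal H^\infty$, and is of trace class if $\pi$ is strongly of trace class. Van Dijk, Neeb, Salmasian and Zellner [DNSZ] showed that every trace class representation is strongly so.

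Finite-order estimates were known in special situations. For distributions singular only at $e$ and given by symbols, there are the operator calculi of Manchon [M2] and Nelson–Venkatesh [NV]; these complement the results below. For compact groups, $L^2$ estimates follow from Schur orthogonality and Weyl's dimension formula. For noncompact simple groups, Boutonnet, Ioana and Salehi Golsefidy [BIS] proved a mixing inequality with an unspecified power saving.

The equality $WF(\pi)=SS(\pi)$ was known in cases where both sides had been computed. These include compact groups [KV, Ho], tempered representations of reductive groups (Harris–He–Ólafsson [HHO]), and certain induced representations (Harris–Weich [HW]). In particular, [HW] treats $L^2(G/H)$ when $G/H$ has an invariant density. Budde and Weich [BW] proved that, for simply connected nilpotent groups, $WF(\pi)$ is the asymptotic cone of the orbits in the support of $\pi$.

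### 1.3. New results

**Theorem A.** *Let $\pi$ be any unitary representation of $G$, and let $s\in\mathbb R$.*

1. *Suppose $\varphi\in\mathcal E'(G)$ is microlocally of Sobolev class*
$$H^{\,s-d(\xi)/4}\quad\text{at }(g,-\xi),\qquad\text{for all }g\in G,\ \xi\in WF(\pi).$$
*Then $\pi(\varphi)$ gains $s$ derivatives. In particular, it lies in every Schatten class that contains $\Lambda^{-s}$.*

2. *Let $\beta\ge1$. If (1) holds for the Gevrey wave front set $WF_\beta(\varphi)$, then $\pi(\varphi)$ maps $\mathcal H$ into the Gevrey vectors of order $\beta$. For $\beta=1$ these are the analytic vectors.*

3. *Let $\kappa=d_{\max}/2$, or let $\kappa$ be any number such that the spectral projection $1_{[1,R]}(\Lambda)$ has rank $O(R^\kappa)$. For every $g\in G$ and $\xi\in WF(\pi)$ there is $\varphi\in\mathcal E'(G)$ such that*
$$WF(\varphi)=\{(g,-t\xi):t>0\},\qquad \varphi\in H^\sigma\ \text{ for all }\sigma<s-\kappa/2,$$
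*and $\pi(\varphi)\Lambda^s$ is unbounded.*

Letting $s\to\infty$ in part 1 recovers Manchon's smoothing and trace class conclusions. Part 3 with $s=0$ is a converse: a closed cone $\Gamma$ misses $G\times-WF(\pi)$ if and only if $\pi(\varphi)$ is bounded whenever $WF(\varphi)\subset\Gamma$.

By part 3, the constant $d(\xi)/4$ is optimal for every $\pi$ at every regular $\xi\in WF(\pi)$. For irreducible representations of connected semisimple groups with finite centre, it is also optimal on the orbits of top dimension in $WF(\pi)$. There one may take for $\kappa$ the Gelfand–Kirillov dimension, which is half that top dimension [Vo, BV, Ro].

Put $d_{\min}=\min_{\xi\ne0}d(\xi)$. By part 1, the closed graph theorem and duality, *every matrix coefficient of every unitary representation lies in $H^{d_{\min}/4}_{\rm loc}(G)$.* For $SL_k(\mathbb R)$ this exponent is $(k-1)/2$. It is optimal, by part 3 applied to $L^2(\mathbb{RP}^{k-1})$ with $\kappa=k-1$.

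The proofs use the 1-Lipschitz function on $\mathfrak g^*$ given by
$$\delta_\pi(\eta)=\inf\Big\{\Big(\sum_j\|(P_j-\eta_j)u\|^2\Big)^{1/2}:\ u\in\mathcal H^\infty,\ \|u\|=1\Big\},\qquad \eta_j=\eta(X_j).$$

**Theorem B.** *For every unitary representation of every Lie group,*
$$WF(\pi)=SS(\pi)=\{\xi\ne0:\ \liminf_{t\to\infty}t^{-1}\delta_\pi(t\xi)=0\}.$$

Theorem A(1) follows from a finer, non-conic estimate. Let $\nu_1(\eta),\dots,\nu_n(\eta)$ be the singular values of $X\mapsto \operatorname{ad}^*(X)\eta$. Exactly $d(\eta)$ of them are nonzero. Set
$$m(\eta)=\prod_{i=1}^n\Big(1+\frac{\nu_i(\eta)}{\langle\eta\rangle^{1/2}}\Big),\qquad \rho(\eta)=\Big(1+\frac{\delta_\pi(\eta)^2}{\langle\eta\rangle}\Big)^{1/2}.$$
Fix a real $\gamma\in C_c^\infty(\mathfrak g^*)$ supported in $|\theta|\le1/4$, with $\|\gamma\|_2=1$. For $f\in\mathcal E'(\mathfrak g)$ define
$$Tf(x,\zeta)=(b_\zeta(D)f)(x),\qquad b_\zeta(\theta)=\langle\theta\rangle^{-n/4}\gamma\big(\langle\theta\rangle^{-1/2}(\theta-\zeta)\big).$$
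Finally put $J_x=(1-e^{-\operatorname{ad}x})/\operatorname{ad}x$ and $\eta(x,\zeta)=-\zeta\circ J_x^{-1}$. The exponential chart sends the covector $(x,\zeta)$ to $(e^x,-\eta(x,\zeta))$.

**Theorem C.** *There is $r>0$ such that, for all real $s,t$, all $N\in\mathbb N$ and all $f\in\mathcal E'(B_r)$,*
$$\|\Lambda^{t+s}\pi(\exp_*f)\Lambda^{-t}\|^2\le C\int_{B_{3r}}\int_{\mathfrak g^*}|Tf(x,\zeta)|^2\frac{\langle\eta\rangle^{2s}}{m(\eta)\rho(\eta)^{2N}}\,d\zeta\,dx+C\|f\|^2_{H^{-N}} .$$
*Here $\eta=\eta(x,\zeta)$, and $C$ does not depend on $f$.*

Thus only the frequencies with $\delta_\pi(\eta)\le\langle\eta\rangle^{1/2+\varepsilon}$ matter. The last theorem makes $\delta_\pi$ and $WF(\pi)$ explicit.

**Theorem D.**

1. *Let $G$ be exponential (that is, $\exp$ is a diffeomorphism) and let $\pi$ be any unitary representation. Let $\mathcal O_\pi$ be the union of the Kirillov–Bernat orbits of the irreducible representations weakly contained in $\pi$. Then*
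$$\delta_\pi(\eta)=\operatorname{dist}(\eta,\mathcal O_\pi)+O(\langle\eta\rangle^{1/2}),\qquad WF(\pi)=AC(\mathcal O_\pi).$$

2. *For every closed subgroup $H$ of any Lie group, $WF(\operatorname{Ind}_H^G1)=\overline{G\mathfrak h^\perp}\setminus0$.*

3. *Let $H\subset G$ be real linear algebraic groups, and let $\tau$ be a unitary character of $H$ with differential $i\ell|_{\mathfrak h}$, where $\ell\in\mathfrak g^*$. Then $WF(\operatorname{Ind}_H^G\tau)=AC\big(G(\ell+\mathfrak h^\perp)\big)$.*

Proposition 6 extends part 3 to arbitrary unitary $\tau$. Part 1 answers, for exponential groups, Manchon's question whether the wave front set is the whole asymptotic cone of the orbit; his sign convention for orbits is opposite to ours. I do not settle that question for general groups. Nor do I claim that $d(\xi)/4$ is optimal at every singular $\xi$.

**Sources of ideas.** Wave packets go back to Córdoba–Fefferman [CF]. Vectors localized at scale $|\eta|^{1/2}$ are central in [NV]. The function $\delta_\pi$ is the quadratic gap function of [CLV] for the operators $P_j$. The use of stabilizer directions in Section 6 comes from [HW].

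## 2. Localized vectors and wave packets

Given $\eta\in\mathfrak g^*$, we write $\lambda=\langle\eta\rangle$ and $Q_j=\lambda^{-1/2}(P_j-\eta_j)$. For $w\in\mathcal H^\infty$ put
$$\|w\|_{\eta,N}^2=\sum_{l=0}^N\ \sum_{j_1,\dots,j_l}\|Q_{j_1}\cdots Q_{j_l}w\|^2,\qquad [\eta:\eta']=1+\frac{|\eta-\eta'|}{\langle\eta\rangle^{1/2}+\langle\eta'\rangle^{1/2}} .$$
Constants implied by $\lesssim$ never depend on frequencies or on vectors.

**Lemma 1.** *For $w,w'\in\mathcal H^\infty$:*

- (a) $\rho(\eta)\|w\|_{\eta,N}\le\sqrt2\,\|w\|_{\eta,N+1}$.
- (b) $\|\pi(g)w\|_{g\eta,N}\lesssim\|w\|_{\eta,N}$, *uniformly for $g$ in a compact set.*
- (c) $|\langle w,w'\rangle|\lesssim[\eta:\eta']^{-N}\|w\|_{\eta,N}\|w'\|_{\eta',N}$.
- (d) *For each real $t$ and each $N$ there is $N'$ with* $\|\Lambda^tw\|_{\eta,N}\lesssim\lambda^t\|w\|_{\eta,N'}$.

*Proof.* (a) Apply the definition of $\delta_\pi$ to each vector $Q_{j_1}\cdots Q_{j_l}w$ and sum.

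(b) Use $(P-g\eta)(X)\,\pi(g)=\pi(g)\,(P-\eta)(\operatorname{Ad}(g)^{-1}X)$ and $\langle g\eta\rangle\asymp\lambda$.

(c) Since $P_j$ is symmetric, the binomial theorem gives
$$(\eta_j'-\eta_j)^N\langle w,w'\rangle=\sum_k\binom Nk(-1)^{N-k}\big\langle(P_j-\eta_j)^kw,\ (P_j-\eta'_j)^{N-k}w'\big\rangle .$$
Choose $j$ maximizing $|\eta_j'-\eta_j|$ and apply Cauchy–Schwarz.

(d) We have $\Lambda^2/\lambda^2=1+\lambda^{-1/2}E$, where
$$E=2\sum(\eta_j/\lambda)Q_j+\lambda^{-1/2}\sum Q_j^2$$
is a polynomial in the $Q_j$ with bounded coefficients. Take an integer $M>2|t|+3N$, and let $p$ be the Taylor polynomial of degree $M-1$ of $x^{t/2}$ at $1$. For $x\ge\lambda^{-2}$ we have $|x^{t/2}-p(x)|\lesssim\lambda^{|t|}|x-1|^M$. Hence
$$(\Lambda/\lambda)^t=p(1+\lambda^{-1/2}E)+\lambda^{|t|-M/2}F(\Lambda)E^M,$$
where the function $F$ is bounded uniformly in $\lambda$. The first term obeys the required estimate. So does the second, because for $y\in\mathcal H^\infty$
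$$\|F(\Lambda)y\|_{\eta,N}\lesssim\lambda^{N/2}\|\Lambda^Ny\|\lesssim\lambda^{3N/2}\|y\|_{\eta,N}.\qquad\square$$

We shall use the following form of Bessel's inequality. For a measurable family of vectors $w_z$ on a $\sigma$-finite measure space,
$$\int|\langle v,w_z\rangle|^2dz\le\|v\|^2\sup_{z'}\int|\langle w_z,w_{z'}\rangle|\,dz. \tag{2}$$
It is Schur's test applied to the Gram kernel.

Fix $r_0$ such that $\exp$ is a diffeomorphism near $\overline{B_{r_0}}$ and $\|\operatorname{ad}X\|\le1/2$ on $B_{r_0}$. For $b\in C_c^\infty(B_{r_0})$ put
$$I_\eta(b)=\int b(X)e^{-i\eta(X)}\pi(e^X)\,dX .$$
This operator maps $\mathcal H$ into $\mathcal H^\infty$. In exponential coordinates, the right-invariant vector field of $X_j$ is $R_j=\partial_j+\sum_kq_{jk}\partial_k$, with $q_{jk}$ analytic and $q_{jk}(0)=0$. On smooth vectors $P_j\pi(e^X)=-iR_j\pi(e^X)$. Integration by parts gives
$$(P_j-\eta_j)I_\eta(b)=I_\eta\Big(i(R_j+\operatorname{div}R_j)b+\sum_kq_{jk}\eta_k\,b\Big). \tag{3}$$

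A bounded subset $\mathcal A$ of the Schwartz space $\mathcal S(\mathfrak g)$ defines a *packet family* $(\mathcal K_\eta)_{\eta\in\mathfrak g^*}$. The set $\mathcal K_\eta$ consists of $0$ and the operators
$$I_\eta\big(\lambda^{n/2}a(\sqrt\lambda\,\cdot)\big),\qquad a\in\mathcal A,\quad\operatorname{supp}a\subset B_{r_0\sqrt\lambda}.$$
Define the maximal function $M_Nu(\eta)=\sup_{K\in\mathcal K_\eta}\|Ku\|_{\eta,N}$.

**Lemma 2.** *For every packet family, every $N$ and every real $t$,*
$$\int_{\mathfrak g^*}M_Nu(\eta)^2\,\lambda^{2t-n/2}\,d\eta\lesssim\|\Lambda^tu\|^2\qquad(u\in\mathcal H^\infty).$$

*Proof.* Operators in a packet family are uniformly bounded, and their adjoints form a packet family. So do the operators $Q_jK$ with $K\in\mathcal K_\eta$. Indeed, by (3), $Q_j$ acts on the amplitude $a(Z)$ by a first order differential operator whose coefficients, with all their derivatives, are $O(\langle Z\rangle)$ uniformly in $\eta$. The only coefficient needing attention is $\sqrt\lambda\,q_{jk}(Z/\sqrt\lambda)\,\eta_k/\lambda$, and there we use $q_{jk}(0)=0$.

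It follows that $\|K^*y\|_{\eta,N}\lesssim\|y\|$ for all $N$, and that it suffices to prove the lemma for $N=0$.

The function $M_0u$ is a supremum of lower semicontinuous functions indexed by $a\in\mathcal A$, hence the supremum of countably many of them. By monotone convergence, it suffices to bound $\int\|K_\eta u\|^2\lambda^{2t-n/2}d\eta$ uniformly over measurable choices $K_\eta\in\mathcal K_\eta$.

Let $y_\eta=K_\eta u/\|K_\eta u\|$, or $0$ if $K_\eta u=0$, and put $w_\eta=\lambda^t\Lambda^{-t}K_\eta^*y_\eta$. Then $\lambda^t\|K_\eta u\|=\langle\Lambda^tu,w_\eta\rangle$. Also $\|w_\eta\|_{\eta,n+1}\lesssim1$ by Lemma 1(d). By (2) and Lemma 1(c), it remains to check that
$$\sup_{\eta'}\int[\eta:\eta']^{-n-1}\langle\eta\rangle^{-n/2}d\eta<\infty .$$
Where $\langle\eta\rangle/\langle\eta'\rangle\in[1/2,2]$, this follows by scaling. Elsewhere $[\eta:\eta']\ge\frac14\langle\eta\rangle^{1/2}$, so the integrand is $O(\langle\eta\rangle^{-n-1/2})$. $\square$

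## 3. Proof of Theorem C

Choose $r<r_0/3$ so small that $U=\exp\overline{B_{3r}}$ satisfies $U^{-1}U\subset\exp B_{r_0/2}$. The gain of derivatives comes from the next proposition. It says that the $U$-translates of a vector localized at $\eta$ behave like $m(\eta)$ orthogonal vectors.

**Proposition 3.** *Let $K_{g,\eta}\in\mathcal K_\eta$ be a measurable choice from a packet family. For all real $t,t'$, all $N$ and all $u,v\in\mathcal H^\infty$,*
$$\int_{\mathfrak g^*}\int_U|\langle\pi(g)K_{g,\eta}u,v\rangle|^2\,m(\eta)\rho(\eta)^{2N}\lambda^{2t+2t'-n/2}\,dg\,d\eta\lesssim\|\Lambda^tu\|^2\|\Lambda^{t'}v\|^2 .$$

*Proof.* We first show that
$$\sup_{g'\in U}\int_U[g\eta:g'\eta]^{-n-1}dg\lesssim m(\eta)^{-1}. \tag{4}$$
Write $g=g'e^X$ with $X\in B_{r_0}$, and let $A=\operatorname{ad}^*X$. Since $\|A\|\le1/2$,
$$|g\eta-g'\eta|\gtrsim\Big|\frac{e^A-1}{A}\,A\eta\Big|\ge\tfrac12|A\eta| .$$
For $R\ge1$, the set $\{X\in B_{r_0}:|\operatorname{ad}^*(X)\eta|\le R\sqrt\lambda\}$ lies in a box with sides $2\min(r_0,R\sqrt\lambda/\nu_i(\eta))$. Its volume is therefore $O(R^n/m(\eta))$. Summing over dyadic $R$ proves (4).

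Now fix $\eta$ and put $w_g=\lambda^{t'}\Lambda^{-t'}\pi(g)K_{g,\eta}u$. By Lemma 1(d), (b) and (a), there is $N'$ such that
$$\|w_g\|_{g\eta,n+1}\lesssim\rho(\eta)^{-N}M_{N'}u(\eta).$$
Then (2), Lemma 1(c) and (4) give
$$\int_U|\langle w_g,\Lambda^{t'}v\rangle|^2dg\lesssim m(\eta)^{-1}\rho(\eta)^{-2N}M_{N'}u(\eta)^2\,\|\Lambda^{t'}v\|^2 .$$
Multiply by $m(\eta)\rho(\eta)^{2N}\lambda^{2t-n/2}$, integrate in $\eta$, and apply Lemma 2. $\square$

*Proof of Theorem C.* We have $\int b_\zeta(\theta)^2d\zeta=1$ for every $\theta$. On the support of $b_\zeta$ we have $\langle\theta\rangle\asymp\langle\zeta\rangle$, and each $\theta$-derivative of $b_\zeta$ gains a factor $\langle\zeta\rangle^{-1/2}$. So the inverse Fourier transform of $b_\zeta$ is
$$k_\zeta(y)=\langle\zeta\rangle^{n/4}a_\zeta(\langle\zeta\rangle^{1/2}y)\,e^{i\zeta(y)},\qquad\{a_\zeta\}\text{ bounded in }\mathcal S(\mathfrak g). \tag{5}$$
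In particular, away from $y=0$, all derivatives of $k_\zeta(y)$ decrease rapidly in $(y,\zeta)$.

Take $\chi\in C_c^\infty(B_{2r})$ equal to $1$ near $\overline{B_r}$. For $u,v\in\mathcal H^\infty$, Parseval's formula gives
$$\langle\pi(\exp_*f)u,v\rangle=\iint Tf(x,\zeta)S(x,\zeta)\,dx\,d\zeta,\qquad S(x,\zeta)=\int k_\zeta(y-x)\chi(y)c_{u,v}(e^y)\,dy. \tag{6}$$
Put $t'=-t-s$.

Suppose first that $x\notin B_{3r}$. By (5), $|Tf(x,\zeta)|\lesssim(\langle x\rangle\langle\zeta\rangle)^{-n-1}\|f\|_{H^{-N}}$. The functions $b=\chi\,k_\zeta(\cdot-x)$ are bounded in $C_c^\infty(B_{2r})$. By (3) and its adjoint, the operators $\Lambda^{2l}I_0(b)\Lambda^{2l}$ are uniformly bounded for each $l\in\mathbb N$. So this region contributes $O(\|f\|_{H^{-N}}\|\Lambda^tu\|\|\Lambda^{t'}v\|)$ to (6).

For $x\in B_{3r}$, substitute $e^y=e^xe^X$. Then $y=x+J_x^{-1}X+O(|X|^2)$ and $|y-x|\asymp|X|$. With $\eta=\eta(x,\zeta)$ we obtain
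$$S(x,\zeta)=\lambda^{-n/4}\big\langle\pi(e^x)\,I_\eta\big(\lambda^{n/2}a(\sqrt\lambda\,\cdot)\big)u,\ v\big\rangle,$$
where, for $X=Z/\sqrt\lambda$,
$$a(Z)=(\langle\zeta\rangle/\lambda)^{n/4}\,a_\zeta\big(\langle\zeta\rangle^{1/2}(y-x)\big)\,\chi(y)\,|\det\partial_Xy|\,e^{i(\zeta(y-x)+\eta(X))}.$$
Here $\lambda\asymp\langle\zeta\rangle$. The argument of $a_\zeta$ has size $\asymp|Z|$ and has bounded $Z$-derivatives. The phase vanishes to second order at $X=0$, so its $Z$-derivatives are $O(\langle Z\rangle)$. Hence these amplitudes form a bounded subset of $\mathcal S(\mathfrak g)$.

The change of variables $(x,\zeta)\mapsto(e^x,\eta)$ has Jacobian bounded above and below. Proposition 3 therefore gives
$$\int_{B_{3r}}\int|S|^2\,m(\eta)\rho(\eta)^{2N}\lambda^{-2s}\,d\zeta\,dx\lesssim\|\Lambda^tu\|^2\|\Lambda^{-t-s}v\|^2 .$$
Cauchy–Schwarz in (6) finishes the proof. $\square$

## 4. Proof of Theorem B

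Let $\mathcal C$ be the last set in Theorem B. Since $\delta_\pi$ is Lipschitz, $\mathcal C$ is a closed cone in $\mathfrak g^*\setminus0$. As $WF(\pi)\subset SS(\pi)$, it suffices to prove $SS(\pi)\subset\mathcal C\subset WF(\pi)$.

### 4.1. The inclusion $SS(\pi)\subset\mathcal C$

We use the Bros–Iagolnitzer criterion [Hö, §9.6]. Let $|\xi|=1$, let $F$ be continuous near $0$, and let $\chi$ be a cutoff equal to $1$ near $0$. Then $(0,\xi)$ is outside the analytic wave front set of $F$ if
$$\int\chi(X)F(X)e^{-it\eta(X)-t|X-x|^2/2}dX$$
decays exponentially as $t\to\infty$, uniformly for $(x,\eta)$ near $(0,\xi)$.

Let $\xi\notin\mathcal C$ with $|\xi|=1$. There is $c>0$ such that $\delta_\pi(t\eta)\ge ct$ for all $\eta$ near $\xi$ and all large $t$. For small $\varepsilon$, take $\chi\in C_c^\infty(B_\varepsilon)$ equal to $1$ on $B_{\varepsilon/2}$, and put
$$A(a)=I_{t\eta}\big(\chi\,a\,e^{-t|X|^2/2}\big).$$
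For $\varepsilon\le R\le2\varepsilon$, let $M(R)$ be the supremum of $\|A(a)\|$ over all $a$ that are holomorphic and bounded by $1$ on the ball of radius $R$ in $\mathfrak g_{\mathbb C}$. The function $M$ is nonincreasing, and is bounded independently of $t$ and $\eta$.

The derivatives of $\chi$ are supported in $|X|\ge\varepsilon/2$. So for such $a$, identity (3) gives, in operator norm,
$$(P_j-t\eta_j)A(a)=A(a_j)+O_\varepsilon(e^{-t\varepsilon^2/8}),$$
where
$$a_j=i(R_j+\operatorname{div}R_j)a+t\Big(\sum_kq_{jk}\eta_k-iR_j\big(|X|^2/2\big)\Big)a .$$
The coefficient of $ta$ extends holomorphically near $0$ and vanishes at $0$.

Suppose $|a|\le1$ on the complex ball of radius $R+h\le2\varepsilon$. Cauchy's estimates give $\sup|a_j|\le C_0(h^{-1}+\varepsilon t)$ on the ball of radius $R$, with $C_0$ independent of $\varepsilon$. Applying the definition of $\delta_\pi(t\eta)$ to the smooth vectors $A(a)u$, we get
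$$ct\,M(R+h)\le nC_0(h^{-1}+\varepsilon t)\,M(R)+O_\varepsilon(e^{-t\varepsilon^2/8}).$$
Fix $\varepsilon\le c/(4nC_0)$ and take $h=1/(\varepsilon t)$. Then
$$M(R+h)\le\tfrac12M(R)+O(e^{-t\varepsilon^2/8}).$$
Iterating $\lfloor\varepsilon^2t\rfloor$ times from $R=\varepsilon$ gives $M(2\varepsilon)=O(e^{-t\varepsilon^2/8})$.

Finally take $a(X)=e^{t\,x\cdot X-t|x|^2/2}$ with $|x|\le\varepsilon/32$. On the complex ball of radius $2\varepsilon$ it is bounded by $e^{t\varepsilon^2/16}$. So $\|A(a)\|=O(e^{-t\varepsilon^2/16})$, and the criterion applies to every $c_{u,v}\circ\exp$. Since $\mathcal C$ is closed, $SS(\pi)\subset\mathcal C$.

### 4.2. The inclusion $\mathcal C\subset WF(\pi)$

We need an elementary selection principle.

**(S)** *Let $F_0,F_1,\ldots$ be nonnegative measurable functions with $\int F_0\ge1/2$ and $\int F_N\le C_N$ for $N\ge1$, where $C_N>0$. Then, on a set of positive measure, $F_0>0$ and $F_N\le2^{N+2}C_NF_0$ for all $N\ge1$.*

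Indeed, the integral of $F_0$ over the set where the $N$-th inequality fails is at most $2^{-N-2}$.

**Lemma 4.** *Let $\xi\in\mathcal C$ with $|\xi|=1$. There are regular $\eta_k$ and unit vectors $w_k\in\mathcal H^\infty$ such that*
$$\lambda_k=\langle\eta_k\rangle\to\infty,\qquad\eta_k/\lambda_k\to\xi,\qquad\sup_k\|w_k\|_{\eta_k,N}<\infty\ \text{ for every }N. \tag{7}$$

*Proof.* Along some sequence $t\to\infty$ there are unit vectors $u=u_t\in\mathcal H^\infty$ with $\|(P_j-t\xi_j)u\|=o(t)$ for all $j$. Fix $\psi\in C_c^\infty(B_{r_0})$ with $\|\psi\|_2^2=(2\pi)^{-n}$, and put
$$W_\eta=I_\eta\big(t^{n/4}\psi(\sqrt t\,\cdot)\big)u .$$
By Plancherel's theorem, $\int\|W_\eta\|^2d\eta=1$. Moreover,
$$\big\|\partial_j\big(e^{-it\xi(X)}\pi(e^X)u\big)\big\|=\|(P(J_XX_j)-t\xi_j)u\|=o(t)+O(t|X|).$$
Plancherel's theorem therefore also gives $\int|\eta-t\xi|^2\|W_\eta\|^2d\eta=o(t^2)$. Hence $\int_\Omega\|W_\eta\|^2d\eta\ge1/2$ for some ball $\Omega$ with centre $t\xi$ and radius $o(t)$.

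On $\Omega$ we have $\lambda\asymp t$. So the operators $\lambda^{n/4}I_\eta(t^{n/4}\psi(\sqrt t\,\cdot))$ lie in a packet family independent of $t$. Lemma 2 gives $\int_\Omega\|W_\eta\|^2_{\eta,N}\,d\eta\le C_N$, uniformly in $t$.

Almost every $\eta$ is regular. Choose a regular $\eta\in\Omega$ by (S) and normalize $W_\eta$. $\square$

By the spectral theorem,
$$\|\pi(e^X)w-e^{i\eta(X)}w\|\le\|(P(X)-\eta(X))w\|\le\sqrt\lambda\,|X|\,\|w\|_{\eta,1}. \tag{8}$$
Take $\xi,\eta_k,w_k$ as in Lemma 4. Let $a\ge0$ be a test function with integral $1$ and sufficiently small support, and put $K_k=I_{\eta_k}(\lambda_k^{n/2}a(\sqrt{\lambda_k}\,\cdot))$. By (8), $\|K_kw_k-w_k\|\le1/2$. Thus $\|K_k\|\ge1/2$.

Suppose $\xi\notin WF(\pi)$. Given $u,v\in\mathcal H$, there is a cutoff $\chi$, equal to $1$ near $0$, such that the Fourier transform of $F=\chi\cdot(c_{u,v}\circ\exp)$ decreases rapidly in a conic neighbourhood of $\xi$. For large $k$,
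$$\langle K_ku,v\rangle=(2\pi)^{-n}\int\hat F(\theta)\,\hat a\big((\eta_k-\theta)/\sqrt{\lambda_k}\big)\,d\theta=O(\lambda_k^{-1}).$$
By uniform boundedness, $\|K_k\|=O(\lambda_k^{-1})$. This contradiction proves Theorem B. $\square$

## 5. Proof of Theorem A

### 5.1. Part 1

By a partition of unity and left translations, we may assume $\varphi=\exp_*f$ with $f\in\mathcal E'(B_r)\cap H^{-L}$ for some $L\ge0$. Take $N\ge2(|s|+L)$. We must show that the integral in Theorem C is finite.

By compactness, it suffices to integrate over large $\zeta$ in a conic neighbourhood of a point $(x_0,\zeta_0)$, where $x_0\in\overline{B_{3r}}$ and $\zeta_0\neq0$. Put $\xi=\eta(x_0,\zeta_0)$. We use the identity
$$\int|Th(x,\zeta)|^2dx=(2\pi)^{-n}\int b_\zeta(\theta)^2|\hat h(\theta)|^2d\theta. \tag{9}$$

Suppose $\xi\notin WF(\pi)$. By Theorem B, $\rho(\eta)^2\gtrsim\langle\eta\rangle$ in a conic neighbourhood of $\xi$. The weight in Theorem C is then $O(\langle\zeta\rangle^{-2L})$. By (9), the integral is $O(\|f\|^2_{H^{-L}})$.

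Suppose $\xi\in WF(\pi)$, and put $\sigma=s-d(\xi)/4$. In a conic neighbourhood of $\xi$, at least $d(\xi)$ of the $\nu_i(\eta)$ are $\gtrsim|\eta|$. So $m(\eta)\gtrsim\langle\eta\rangle^{d(\xi)/2}$, and the weight is $O(\langle\zeta\rangle^{2\sigma})$. By hypothesis, there are a cutoff $\chi_0$ equal to $1$ near $x_0$ and an open cone $V\ni\zeta_0$ such that
$$\int_V\langle\theta\rangle^{2\sigma}|\widehat{\chi_0f}(\theta)|^2d\theta<\infty. \tag{10}$$
By (9), this quantity bounds the contribution of $T(\chi_0f)$ on a smaller cone. By (5), $T((1-\chi_0)f)(x,\zeta)=O(\langle\zeta\rangle^{-M}\|f\|_{H^{-L}})$ for $x$ near $x_0$ and every $M$. So the integral is finite.

The Schatten class statement follows from $\pi(\varphi)=\Lambda^{-s}\cdot\Lambda^s\pi(\varphi)$. $\square$

*Remark.* The operator norm has been bounded by $\|f\|_{H^{-L}}$ and finitely many of the quantities (10). Let $\Gamma$ be a closed cone missing $G\times-WF(\pi)$. It follows that $\varphi\mapsto\pi(\varphi)$ is sequentially continuous from Hörmander's space $\mathcal E'_\Gamma(G)$ to the bounded operators with the norm topology. In [M1] this was obtained only for representations strongly of trace class.

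### 5.2. Part 2

Since $WF(\varphi)\subset WF_\beta(\varphi)$, part 1 shows that $\pi(\varphi)$ is bounded and maps $\mathcal H$ into $\mathcal H^\infty$. Fix $u\in\mathcal H$, and put $w=\pi(\varphi)u$ and $c=c_{u,w}$.

Left translates of matrix coefficients are matrix coefficients, and the Gevrey wave front set is contained in the analytic one. Theorem B therefore gives $WF_\beta(c)\subset G\times WF(\pi)$.

As distributions in $g$,
$$c_{w,w}(g)=\int_Gc(gx)\varphi(x)\,dx .$$
Indeed, tested against $h\in C_c^\infty(G)$, this reads $\langle\pi(\varphi)u,v\rangle=\varphi(c_{u,v})$ with $v=\pi(h)^*w\in\mathcal H^\infty$. For fixed smooth $v$, that identity extends by continuity from smooth $u$ to all $u$.

We use three standard rules for $WF_\beta$ [Hö, §8.5].

- The wave front set of a tensor product lies in the product of the wave front sets, with the zero sections adjoined.
- Wave front sets transform naturally under analytic diffeomorphisms.
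- If $\Phi(g,x)$ is supported in a fixed compact set in $x$, the wave front set of $\int\Phi\,dx$ contains only covectors $(g,\theta)$ such that $(g,x;\theta,0)\in WF_\beta(\Phi)$ for some $x$. For $\beta=1$, this passes from Euclidean space to $G$ by a closed analytic embedding.

Our integrand is the pullback of $c\otimes\varphi$ under $(g,x)\mapsto(gx,x)$. Its singular covectors at $(g,x)$ therefore have the form $(x\xi,\ \xi+\theta)$. Here $\xi\in WF(\pi)\cup\{0\}$, and either $\theta=0$ or $(x,\theta)\in WF_\beta(\varphi)$. By hypothesis, $\xi+\theta=0$ forces $\xi=\theta=0$. So $c_{w,w}$ is a Gevrey function of order $\beta$.

Up to sign, $\|P_{j_1}\cdots P_{j_k}w\|^2$ is a left-invariant derivative of $c_{w,w}$ of order $2k$ at $e$. It is thus at most $C^{2k+1}(2k)!^\beta$. Hence $\|P_{j_1}\cdots P_{j_k}w\|\le C_1^{k+1}k!^\beta$, which says that $w$ is a Gevrey vector of order $\beta$. $\square$

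For $\beta=1$ the hypothesis is restrictive, because $\varphi$ has compact support. It holds, for example, for analytic densities on a compact subgroup $K$ with $\mathfrak k^\perp\cap WF(\pi)=\emptyset$.

### 5.3. Part 3

We may assume $g=e$ and $|\xi|=1$.

**Lemma 5.** *There are $\eta_k$ and unit vectors $w_k$ satisfying (7) with the following property. For every small $\varepsilon>0$ there are $c_\varepsilon>0$ and unit vectors $v_k$ such that*
$$\|c_{w_k,v_k}\circ\exp\|_{L^2(B_\varepsilon)}\ge c_\varepsilon\lambda_k^{-\kappa/2}\quad\text{for all }k.$$

*Proof.* Start from Theorem B and Lemma 4, and drop the index $k$.

*Case 1: $1_{[1,R]}(\Lambda)$ has rank $O(R^\kappa)$.* By Lemma 1, $\|\Lambda\pi(e^X)w\|\le C\lambda$ on $B_{r_0}$. So the projection $E=1_{[1,2C\lambda]}(\Lambda)$ satisfies $\|E\pi(e^X)w\|^2\ge3/4$. Integrate over $B_\varepsilon$ and expand in an orthonormal basis of the range of $E$. One of its $O(\lambda^\kappa)$ members serves as $v$.

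*Case 2: $\kappa=d_{\max}/2$.* The stabilizer $\mathfrak a\subset\mathfrak g$ of the regular element $\eta$ has codimension $2\kappa$. It is abelian by the Duflo–Vergne theorem [DV]. We first localize $w$ at unit scale along $\mathfrak a$; this step is skipped if $\mathfrak a=0$.

Take a radial bump function $\psi$ on $\mathfrak a$, with profile independent of $k$ and with $\|\psi\|_2^2=(2\pi)^{-\dim\mathfrak a}$. For $\theta\in\mathfrak a^*$ put
$$w^\theta=\int_{\mathfrak a}\psi(Z)e^{-i\theta(Z)}\pi(e^Z)w\,dZ .$$
Plancherel's theorem gives $\int\|w^\theta\|^2d\theta=1$. Since $e^Z\eta=\eta$, Plancherel's theorem and Lemma 1(b) give $\int\|w^\theta\|_{\eta,N}^2\,d\theta\le C_N$. Since $\mathfrak a$ is abelian, for an orthonormal basis $(Z_l)$ of $\mathfrak a$ we also have
$$\int\sum_l\|(P(Z_l)-\theta(Z_l))w^\theta\|^2d\theta=(2\pi)^{\dim\mathfrak a}\|\nabla\psi\|_2^2 .$$
By (S), we may replace $w$ by a normalized $w^\theta$ that still satisfies (7) and also satisfies $\|(P(Z)-\theta(Z))w\|\lesssim|Z|$ on $\mathfrak a$.

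Take $v=w$. As in (8), for sufficiently small $c>0$ we have $|\langle\pi(e^Ye^Z)w,w\rangle|\ge1/2$ whenever
$$Y\perp\mathfrak a,\quad|Y|\le c\lambda^{-1/2},\qquad Z\in\mathfrak a,\quad|Z|\le c .$$
The map $(Y,Z)\mapsto\log(e^Ye^Z)$ is a diffeomorphism near $0$ with Jacobian close to $1$, uniformly in $\mathfrak a$. If $c$ is small in terms of $\varepsilon$, it sends this set into $B_\varepsilon$, onto a set of measure $\gtrsim c^n\lambda^{-\kappa}$. $\square$

**Frequency localization.** Fix a small $\varepsilon$ and a cutoff $\chi\in C_c^\infty(B_{2\varepsilon})$ with $0\le\chi\le1$ and $\chi=1$ on $B_\varepsilon$. Drop the index $k$ again, and write $F_y(X)=c_{y,v}(e^X)$ for $y\in\mathcal H^\infty$. Choose $C_1\ge1$ with $\|J_X-1\|\le C_1|X|$ on $B_{r_0}$. We claim that for every $M$,
$$|\widehat{\chi^2F_w}(\theta)|\le C_{\varepsilon,M}(|\theta|+\lambda)^{-M}\qquad\text{if }|\theta-\eta|\ge4C_1\varepsilon\lambda. \tag{11}$$

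Choose a unit vector $Y$ with $(\theta-\eta)(Y)=|\theta-\eta|$, and put $p(X)=\theta(Y)-\eta(J_XY)$. On $B_{2\varepsilon}$ we have $p\ge|\theta-\eta|/2$. So $1/p$ and all its derivatives are $O_\varepsilon((|\theta|+\lambda)^{-1})$. Since $\partial_YF_y=i\langle\pi(e^X)P(J_XY)y,v\rangle$, integration by parts gives, for $b\in C_c^\infty(B_{2\varepsilon})$,
$$\int bF_ye^{-i\theta(X)}dX=\int\Big(-i\,\partial_Y(b/p)\,F_y+\sqrt\lambda\,\frac bp\sum_l(J_XY)_l\,F_{Q_ly}\Big)e^{-i\theta(X)}dX .$$
Each application of this identity gains a factor $O_\varepsilon((|\theta|+\lambda)^{-1/2})$. The vectors $Q_{l_1}\cdots Q_{l_j}w$ that appear are bounded by (7). This proves (11).

Put $f=\chi^2\overline{F_w}/\|\chi F_w\|_2$. Then $\|f\|_2\le1$ and $\langle\pi(\exp_*f)w,v\rangle=\|\chi F_w\|_2$. By Lemma 1(d), $\|\Lambda^{-s}w\|\lesssim\lambda^{-s}$. Hence
$$\|\pi(\exp_*f)\Lambda^s\|\gtrsim c_\varepsilon\lambda^{s-\kappa/2}.$$

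**Construction of $\varphi$.** Take $\varepsilon_j\to0$ with $8C_1\varepsilon_j\le1$. For each $j$, carry out the construction above with $\varepsilon=\varepsilon_j$ and a large $k=k(j)$. Call the resulting objects $f_j,\eta_j,\lambda_j$, and put
$$h_j=\lambda_j^{\kappa/2-s}(\log\lambda_j)\,f_j .$$
By (11) and the last lower bound, $k(j)\ge j$ can be chosen so large that
$$\|\pi(\exp_*h_j)\Lambda^s\|\ge j,\qquad |\hat h_j(\theta)|\le(|\theta|+\lambda_j)^{-j}\ \text{ for }|\theta+\eta_j|\ge4C_1\varepsilon_j\lambda_j .$$
The second bound and $\|f_j\|_2\le1$ show that $(h_j)$ is bounded in $H^\sigma$ for every $\sigma<s-\kappa/2$.

For $a\in\ell^1$, the sum $h_a=\sum a_jh_j$ therefore lies in all these spaces. It is smooth away from $0$, where the sum is locally finite. Its Fourier transform decreases rapidly outside every conic neighbourhood of $-\xi$. Thus $WF(h_a)\subset\{(0,-t\xi):t>0\}$.

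Suppose $\pi(\exp_*h_a)\Lambda^s$ were bounded for every $a\in\ell^1$. Its matrix elements between smooth vectors are continuous in $a$. The closed graph theorem would then bound its norm by $C\|a\|_1$, contradicting $\|\pi(\exp_*h_j)\Lambda^s\|\ge j$.

So for some $a$, the distribution $\varphi=\exp_*h_a$ makes $\pi(\varphi)\Lambda^s$ unbounded. This $\varphi$ is not smooth, so its wave front set is the whole ray. $\square$

## 6. Proof of Theorem D

Let $H\subset G$ be a closed subgroup and $\tau$ a unitary representation of $H$. For $g\in G$, let $\tau^g$ be the conjugate representation of $gHg^{-1}$. Give its Lie algebra $\mathfrak h^g$ the norm induced from $\mathfrak g$, and put
$$\Delta(\eta)=\inf_{g\in G}\delta_{\tau^g}(\eta|_{\mathfrak h^g}).$$
If $\tau$ is a character with differential $i\ell|_{\mathfrak h}$, then
$$\Delta(\eta)=\operatorname{dist}\big(\eta,\ G(\ell+\mathfrak h^\perp)\big). \tag{12}$$
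For $r_1>0$, consider the condition
$$|Z|<r_1\ \text{ and }\ e^Z\in gHg^{-1}\ \Longrightarrow\ Z\in\mathfrak h^g,\qquad\text{for all }g\in G. \tag{13}$$

**Proposition 6.** *Let $\pi=\operatorname{Ind}_H^G\tau$. Then $\Delta\le\delta_\pi$. If (13) holds, then also*
$$\delta_\pi(\eta)\le\Delta(\eta)+C\big(\langle\eta\rangle+\Delta(\eta)\big)^{1/2},$$
*where $C$ depends only on $G$, the norm and $r_1$. In that case $WF(\pi)=\{\xi\neq0:\liminf_{t\to\infty}t^{-1}\Delta(t\xi)=0\}$.*

*Proof.* Realize $\pi$ by left translation on functions $F:G\to\mathcal H_\tau$ with
$$F(gh)=\mu(h)\tau(h)^{-1}F(g),\qquad\mu(h)=|\det\operatorname{Ad}_{\mathfrak g/\mathfrak h}h|^{1/2}.$$
Then $\|F(g)\|^2$ is a density on $G/H$, and its integral is $\|F\|^2$. Smooth vectors are smooth functions, on which $d\pi$ acts by differentiation [Po]. Their values are smooth vectors of $\tau$.

*Lower bound.* For $Y\in\mathfrak h^g$ we have
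$$(P(Y)F)(g)=\big(P_{\tau^g}(Y)+ic\big)F(g),$$
where $c=d\mu(\operatorname{Ad}(g)^{-1}Y)$ is real. For a symmetric operator $A$ and real $c$, one has $\|(A+ic)v\|\ge\|Av\|$. The sum $\sum_j\|((P_j-\eta_j)F)(g)\|^2$ does not depend on the orthonormal basis. Computing it in a basis that extends one of $\mathfrak h^g$, we find that it is at least $\Delta(\eta)^2\|F(g)\|^2$. Integrating over $G/H$ gives $\Delta\le\delta_\pi$.

*Upper bound.* Let $D>\Delta(\eta)$. Conjugating $(H,\tau)$ does not change the class of $\pi$. So we may assume that some smooth unit vector $v$ of $\tau$ satisfies $\sum_l\|(P_\tau-\eta)(Z_l)v\|^2\le D^2$, for an orthonormal basis $(Z_l)$ of $\mathfrak h$.

Let $\mathfrak m$ be the orthogonal complement of $\mathfrak h$. The map $(Y,Z)\mapsto e^Ye^Z$ on $\mathfrak m\times\mathfrak h$ is a diffeomorphism near $0$, with bounds uniform over all subspaces $\mathfrak h$. If $Y,Y'\in\mathfrak m$ are small and $e^YH=e^{Y'}H$, then (13) gives $e^Y=e^{Y'}e^Z$ with $Z\in\mathfrak h$ small, so $Y=Y'$. Thus $Y\mapsto e^YH$ is a chart on $\mathfrak m\cap B_{r_2}$, with Jacobian $\asymp1$, where $r_2$ depends only on $G$, the norm and $r_1$.

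Put $L=\langle\eta\rangle+D$. Let $\psi(Y)=\psi_0(\sqrt L\,Y)$, where $\psi_0$ is a fixed radial bump function supported in $B_{r_2}$. Define a smooth vector $F$, vanishing outside the chart, by
$$F(e^Yh)=\psi(Y)e^{-i\eta(Y)}\mu(h)\tau(h)^{-1}v .$$
To first order in $t$ we have $e^{-tX}e^Y=e^{Y-tA}e^{-tB}$, where $A\in\mathfrak m$ and $B\in\mathfrak h$ are linear in $X$. They differ from the orthogonal components of $X$ by $O(|Y||X|)$. Differentiating gives
$$\big((P(X)-\eta(X))F\big)(e^Y)=e^{-i\eta(Y)}\Big(i\partial_A\psi+\psi\big[\eta(A+B-X)+i\,d\mu(B)+(P_\tau-\eta)(B)\big]\Big)v .$$
On the support, $|Y|\lesssim L^{-1/2}$. Also $|d\mu(B)|\lesssim|B|$, uniformly in $\mathfrak h$.

Take the $L^2$ norm and then the $\ell^2$ norm over $X=X_1,\dots,X_n$. The first three terms contribute $O(\sqrt L)\|F\|$. The last contributes at most $(1+O(L^{-1/2}))D\|F\|$. Hence $\delta_\pi(\eta)\le D+C\sqrt L$, and we let $D\downarrow\Delta(\eta)$.

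Since $\Delta(\eta)\le\delta_\pi(0)+|\eta|$, the formula for $WF(\pi)$ follows from Theorem B. $\square$

*Proof of Theorem D(2).* The inclusion $\subset$ follows from $\Delta\le\delta_\pi$, formula (12) and Theorem B. The inclusion $\supset$ is the case $\tau=1$ of [HHO, Theorem 1.1]. $\square$

*Proof of Theorem D(3).* By Chevalley's theorem, $H$ is the stabilizer of a line in a finite-dimensional real representation $\varrho$ of $G$. Each conjugate of $H$ is then the stabilizer of a line in the same representation. For small $Z$, $d\varrho(Z)=\log\varrho(e^Z)$ is a power series in $\varrho(e^Z)-1$, so it preserves every line that $\varrho(e^Z)$ preserves. Thus (13) holds, and we apply Proposition 6 and (12). $\square$

*Proof of Theorem D(1).* Every irreducible representation $\omega$ of an exponential group is induced from a character with differential $i\ell|_{\mathfrak h}$ of a closed subgroup $H=\exp\mathfrak h$ satisfying Pukanszky's condition $H\ell=\ell+\mathfrak h^\perp$. Its orbit is $\mathcal O_\omega=G\ell$ [BCD, Ch. VI]. Since $\exp$ is injective, (13) holds with $r_1=1$. Writing $D_\omega=\operatorname{dist}(\eta,\mathcal O_\omega)$, Proposition 6 gives
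$$D_\omega\le\delta_\omega(\eta)\le D_\omega+C(\langle\eta\rangle+D_\omega)^{1/2}, \tag{14}$$
with $C$ independent of $\omega$.

We claim that $\delta_\pi=\inf_\omega\delta_\omega$, where $\omega$ runs over the irreducible representations weakly contained in $\pi$. For $f\in C_c^\infty(G)$, write $(P_j-\eta_j)\pi(f)=\pi(f_j)$, with $f_j\in C_c^\infty(G)$ independent of $\pi$. The vectors $\pi(f)u$ are dense in $\mathcal H^\infty$. So, for $c\ge0$,
$$\delta_\pi(\eta)\ge c\iff\pi\Big(\sum_jf_j^**f_j-c^2f^**f\Big)\ge0\quad\text{for all }f\in C_c^\infty(G).$$
A self-adjoint element of $C^*(G)$ has positive image under $\pi$ exactly when its negative part lies in $\ker\pi=\bigcap_\omega\ker\omega$. This proves the claim.

Taking the infimum in (14) gives $\delta_\pi(\eta)=\operatorname{dist}(\eta,\mathcal O_\pi)+O(\langle\eta\rangle^{1/2})$. Theorem B then gives $WF(\pi)=AC(\mathcal O_\pi)$. $\square$
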